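\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\frc}[1]{\operatorname{frac}\left(#1\right)}

\begin{document}
\title[A short proof of the Greaves--Soicher bounds]{A short proof of the Greaves--Soicher bounds for the clique number of a strongly regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greaves and Soicher gave conditions on the parameters of a strongly regular graph that force its clique number below the Delsarte bound.
We give a short, self-contained proof of their theorems, using one double count and two linear relations in place of computer algebra.
\end{abstract}

\maketitle

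\section{Introduction}

The \textbf{clique number} $\omega(\Gamma)$ is the largest number of pairwise adjacent vertices in a graph $\Gamma$.
When $\Gamma$ is strongly regular with valency $k$ and least eigenvalue $s$, the \textbf{Delsarte bound}~\cite[Section 3.3.2]{Del} states that $\omega(\Gamma)\leqslant\lfloor 1-k/s\rfloor$.
Bachoc et al.~\cite{BMR} lowered this bound by one for infinitely many Paley graphs.
Greaves and Soicher~\cite{GS} then found conditions, depending only on the parameters, under which the same improvement holds for a strongly regular graph.
In this paper we give a simpler proof of their results.

The proof in \cite{GS} uses the clique adjacency polynomial of Soicher~\cite{Soi10,Soi15}, a cubic in two variables that comes from the block intersection polynomials of Cameron and Soicher~\cite{CS}.
The cubic is evaluated at points built from eigenvalues and fractional parts, and the identities needed are verified by Gr\"obner basis computations.
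Evans~\cite{Evans} extended the method to regular induced subgraphs, again checking identities by computer (see also Brouwer and Van Maldeghem~\cite[Section 1.1.14]{BVM}).
He observed that, on passing to the complement, one obtains a polynomial that is only quadratic in the size of the clique~\cite[Section 7]{Evans}.
Bamberg and Rigg~\cite{BR} have since extended the clique adjacency polynomial to arbitrary graphs.

Here we use Soicher's inequality in this complementary form, and we include its short proof.
Our contribution is the way the theorems are deduced from it.
For each vertex $u$ outside a clique of size $c$, let $n_u$ be the number of its non-neighbours in the clique, and let $r$ be the second largest eigenvalue.
The two sums
\[
	\sum_u (n_u-r-1) \qquad\text{and}\qquad \frac1c\sum_u n_u(n_u-r-1)
\]
are linear in $c$, and both vanish at the Delsarte value $c=1-k/s$.
Hence $\sum_u (n_u-r)(n_u-r-1)$ factorises on sight, and its sign gives the theorem for graphs with integral eigenvalues.
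For conference graphs, a single substitution suffices and eigenvalues play no part.

Section~\ref{sec:main} contains the statements, and Section~\ref{sec:par} the two relations between parameters that we need.
The proofs are in Section~\ref{sec:count}.
In Section~\ref{sec:CAB} we use the same calculations to recover a further theorem of \cite{GS}, which compares the clique adjacency bound with the Delsarte bound.

\section{Definitions and main results}
\label{sec:main}

Let $\Gamma$ be a $k$-regular graph on $v$ vertices that is neither complete nor edgeless.
It is \textbf{strongly regular} with \textbf{parameters} $(v,k,\lambda,\mu)$ if two distinct vertices have $\lambda$ common neighbours when adjacent and $\mu$ common neighbours otherwise.
We write $r>s$ for the zeros of $x^2-(\lambda-\mu)x-(k-\mu)$.
Then $r\geqslant 0>s$, and $s$ is the least eigenvalue of $\Gamma$.
If $\Gamma$ is connected then its distinct eigenvalues are $k>r>s$; otherwise $(r,s)=(k,-1)$.

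We say that $\Gamma$ is \textbf{type I}, or a \textbf{conference graph}, if $(v,k,\lambda)=(4\mu+1,2\mu,\mu-1)$, and \textbf{type II} if $r$ and $s$ are integers.
At least one of the two always holds.
For these standard facts, see Brouwer and Haemers~\cite[Chapter 9]{BH}.
We call $\Gamma$ \textbf{co-connected} when it has a connected complement, and we put $\frc{a}:=a-\lfloor a\rfloor$.

The two main results are due to Greaves and Soicher.

\begin{theorem}[{\cite[Theorem 2.1]{GS}}]\label{thm:I}
	If a type-I strongly regular graph $\Gamma$ on $v$ vertices satisfies
	\[
		0<\frc{\sqrt v/2}<1/4+\bigl(\sqrt v-\sqrt{v+5/4}\bigr)/2,
	\]
	then $\omega(\Gamma)\leqslant\lfloor\sqrt v-1\rfloor$.
\end{theorem}
\begin{proof}
	Combine Lemma~\ref{lem:count} and Corollary~\ref{cor:I} below, and note that $2\lfloor\sqrt v/2\rfloor\leqslant\lfloor\sqrt v\rfloor$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.4]{GS}}]\label{thm:II}
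	If a co-connected type-II strongly regular graph $\Gamma$ with parameters $(v,k,\lambda,\mu)$ satisfies
	\[
		0<\frc{-k/s}<1-(r^2+r)/(v-2k+\lambda),
	\]
	then $\omega(\Gamma)\leqslant\lfloor -k/s\rfloor$.
\end{theorem}
\begin{proof}
	Combine Lemma~\ref{lem:count} and Corollary~\ref{cor:II} below.
\end{proof}

\begin{remark}
	In both theorems the right-hand inequality of the hypothesis has to be strict.
	It becomes an equality for the pentagon in Theorem~\ref{thm:I} and for the Petersen graph in Theorem~\ref{thm:II}.
	Each of these graphs has clique number $2$, whereas the conclusion would give $1$.
\end{remark}

\section{Parameters of strongly regular graphs}
\label{sec:par}

From now on, $\Gamma$ is a strongly regular graph with parameters $(v,k,\lambda,\mu)$, and
\[
	\ell:=v-k-1,\qquad \nu:=v-2k+\lambda,\qquad d:=1-k/s.
\]
A \textbf{non-neighbour} of a vertex is another vertex not adjacent to it.
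Each vertex has $\ell$ non-neighbours, and two adjacent vertices have $\nu$ common non-neighbours; in particular $0\leqslant\nu\leqslant\ell$.

Both relations below are well known; the second says that the Delsarte bound agrees with the Hoffman bound for the complement.

\begin{proposition}\label{pro:par}
	We have $\nu(d-1)=r\ell$ and $\ell d=(r+1)(v-d)$.
\end{proposition}
\begin{proof}
	Counting the edges between the neighbours and the non-neighbours of a vertex gives $k(k-\lambda-1)=\mu\ell$.
	Together with $r+s=\lambda-\mu$ and $rs=\mu-k$, this yields
	\begin{align*}
		k\nu&=k\ell-k(k-\lambda-1)=(k-\mu)\ell=-rs\ell,\\
		(k-r)(k-s)&=k(k-\lambda-1)+\mu(k+1)=\mu v=(k+rs)v.
	\end{align*}
	Divide both lines by $-s$.
	The first becomes $\nu(d-1)=r\ell$.
	The second becomes $(k-r)d=(d-1-r)v$, which rearranges to $\ell d=(r+1)(v-d)$.
\end{proof}

\section{Counting non-neighbours}
\label{sec:count}

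Our tool is the polynomial
\[
	N(j,c):=\nu c(c-1)-2j\ell c+j(j+1)(v-c).
\]
It is the regular adjacency polynomial of Evans~\cite[Section 4]{Evans} for cocliques in the complement of $\Gamma$, and the next lemma is equivalent to Soicher's inequality (see Lemma~\ref{lem:CN}).

\begin{lemma}\label{lem:count}
	If $N(j,c)<0$ for some integers $j$ and $c\geqslant1$, then $\omega(\Gamma)\leqslant c-1$.
\end{lemma}
\begin{proof}
	Otherwise $\Gamma$ has a clique $S$ with exactly $c$ vertices.
	For each of the $v-c$ vertices $u\notin S$, let $n_u$ be the number of non-neighbours of $u$ in $S$.
	All non-neighbours of a vertex of $S$ lie outside $S$, so double counting gives
	\[
		\sum_u n_u=\ell c\qquad\text{and}\qquad\sum_u n_u(n_u-1)=\nu c(c-1).
	\]
	Hence $N(j,c)=\sum_u(n_u-j)(n_u-j-1)$.
	Each term is a product of consecutive integers and so is nonnegative, a contradiction.
\end{proof}

It remains to choose $j$.
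We take $j=c/2$ for type I and $j=r$ for type II.

\subsection{Type-I strongly regular graphs}

\begin{lemma}\label{lem:I}
	If $\Gamma$ is type I, then $4N(c/2,c)=c(v-c^2-c+1)$.
\end{lemma}
\begin{proof}
	Here $4\nu=2\ell=v-1$, so
	\begin{equation}\label{eqn:I}
		4N(j,c)=(v-1)c(c-1-4j)+4j(j+1)(v-c).
	\end{equation}
	For $j=c/2$ this equals $c\bigl((c+2)(v-c)-(c+1)(v-1)\bigr)=c(v-c^2-c+1)$.
\end{proof}

\begin{corollary}\label{cor:I}
	Under the hypothesis of Theorem~\ref{thm:I}, the even integer $c=2\lfloor\sqrt v/2\rfloor$ is positive and satisfies $N(c/2,c)<0$.
\end{corollary}
\begin{proof}
	Since $v\geqslant5$, we have $c\geqslant2$.
	As $\frc{\sqrt v/2}=(\sqrt v-c)/2$, the hypothesis gives $\sqrt{v+5/4}<c+1/2$, that is, $v<c^2+c-1$.
	Now apply Lemma~\ref{lem:I}.
\end{proof}

\begin{remark}
	Thus a clique of even size $c$ in a conference graph satisfies $c^2+c-1\leqslant v$.
	For Paley graphs this inequality goes back to Bachoc et al.~\cite[Theorem 2.1(i)]{BMR}.
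	Their proof contains a second-moment identity equivalent to Lemma~\ref{lem:I}, but it concludes with an argument that uses the multiplication of the field.
\end{remark}

\subsection{Type-II strongly regular graphs}

\begin{lemma}\label{lem:II}
	We have $N(r,c)=(c-d)\bigl(\nu(c-d+1)-r(r+1)\bigr)$.
\end{lemma}
\begin{proof}
	Splitting the middle term of $N(r,c)$ in half gives
	\[
		N(r,c)=c\,\bigl[\nu(c-1)-r\ell\bigr]-r\,\bigl[\ell c-(r+1)(v-c)\bigr].
	\]
	Both square brackets are linear in $c$, and both vanish at $c=d$ by Proposition~\ref{pro:par}.
	They are therefore equal to $\nu(c-d)$ and $(\ell+r+1)(c-d)$, respectively.
	Hence $N(r,c)=(c-d)\bigl(\nu c-r\ell-r(r+1)\bigr)$, and $r\ell=\nu(d-1)$.
\end{proof}

\begin{corollary}\label{cor:II}
	Under the hypothesis of Theorem~\ref{thm:II}, we have $N(r,\lfloor d\rfloor)<0$.
\end{corollary}
\begin{proof}
	The complement of $\Gamma$ is connected and not complete, so $\nu>0$.
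	Put $c=\lfloor d\rfloor$, so that $d-c=\frc{-k/s}$.
	The hypothesis says precisely that the first factor in Lemma~\ref{lem:II} is negative and the second is positive.
\end{proof}

This completes the proofs of Theorems~\ref{thm:I} and~\ref{thm:II}.

\begin{remark}
	After a change of variables, Lemma~\ref{lem:II} is the second of the computer-verified identities in \cite[Lemma 4.7]{GS}.
	The proof above explains why it factorises.
	For an actual clique, the two square brackets are $c^{-1}\sum_u n_u(n_u-r-1)$ and $\sum_u(n_u-r-1)$.
	Their common zero reflects the classical fact that $n_u=r+1$ for every $u$ when the clique has size $d$ (see \cite[Proposition 1.3.2]{BCN}).
\end{remark}

\section{Delsarte bound vs clique adjacency bound}
\label{sec:CAB}

Soicher's \textbf{clique adjacency polynomial} is
\[
	C_\Gamma(b,c):=b(b+1)(v-c)-2bc(k-c+1)+c(c-1)(\lambda-c+2).
\]
The \textbf{clique adjacency bound} is the smallest integer $c\geqslant2$ for which $C_\Gamma(\,\cdot\,,c+1)$ takes a negative value at an integer.
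By the following theorem, it never exceeds the Delsarte bound.

\begin{theorem}[{\cite[Theorem 4.2]{GS}}]\label{thm:CAB}
	Every strongly regular graph $\Gamma$ satisfies
	\[
		C_\Gamma\bigl(\lfloor-\mu/s\rfloor,\lfloor2-k/s\rfloor\bigr)<0.
	\]
\end{theorem}

We first translate between the two polynomials (cf.\ \cite[Section 7]{Evans}).

\begin{lemma}\label{lem:CN}
	If $j=c-1-b$, then $C_\Gamma(b,c)=N(j,c)$.
\end{lemma}
\begin{proof}
	Substitute $k-c+1=(v-c)-\ell$ and $\lambda-c+2=(v-c)-2\ell+\nu$ into $C_\Gamma(b,c)$.
	The coefficient of $\nu$ is $c(c-1)$, that of $\ell$ is $2bc-2c(c-1)=-2jc$, and that of $v-c$ is $b(b+1)-2bc+c(c-1)=j(j+1)$.
\end{proof}

In particular, Corollaries~\ref{cor:I} and~\ref{cor:II} show that the upper bounds in Theorems~\ref{thm:I} and~\ref{thm:II} hold for the clique adjacency bound itself, as was shown in \cite{GS}.

\begin{proof}[Proof of Theorem~\ref{thm:CAB}]
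	Put $b=\lfloor-\mu/s\rfloor$, $c=\lfloor d\rfloor+1$ and $j=c-1-b$.
	By Lemma~\ref{lem:CN}, we must show that $N(j,c)<0$.

	Suppose that $\Gamma$ is type I.
	Then $s=-(\sqrt v+1)/2$, so $d=\sqrt v$ and $-\mu/s=(\sqrt v-1)/2$.
	Hence $v<c^2$ and $b=\lfloor c/2\rfloor-1$, so that $j=\lceil c/2\rceil$.
	If $c$ is even, then $N(j,c)<0$ by Lemma~\ref{lem:I}.
	If $c$ is odd, then Equation~\eqref{eqn:I} gives
	\[
		4N(j,c)=(c+3)\bigl((c+1)(v-c)-c(v-1)\bigr)=(c+3)(v-c^2)<0.
	\]

	Suppose that $\Gamma$ is type II.
	Since $-\mu/s=d-1-r$ and $r$ is an integer, we have $j=r+1$.
	By the definition of $N$, followed by Lemma~\ref{lem:II} and its proof,
	\begin{align*}
		N(r+1,c)&=N(r,c)-2\bigl[\ell c-(r+1)(v-c)\bigr]\\
		&=(c-d)\bigl(\nu(c-d+1)-2\ell-(r+1)(r+2)\bigr).
	\end{align*}
	This is negative, because $0<c-d\leqslant1$, $0\leqslant\nu\leqslant\ell$ and $r\geqslant0$.
\end{proof}

\end{document}
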